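\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\title{A short proof of well-posedness for a fractional porous medium equation on an evolving surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Alphonse and Elliott that the porous medium equation driven by the half-Laplacian on an evolving closed hypersurface is well-posed for bounded data, conserves mass and is $L^1$-contractive. Replacing the half-Laplacian by its Yosida approximation turns the problem into an ordinary differential equation. A single inequality, obtained from an exponentially weighted Ole\u{\i}nik test function, then shows both that the approximate solutions form a Cauchy family and that weak solutions are unique. No compact embedding is used, and the hypothesis on the first eigenvalue in the original theorem is not needed.
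\end{abstract}

\section{Introduction}

Let $\{\Gamma(t)\}_{t\in[0,T]}$ be a family of closed hypersurfaces in $\mathbb{R}^{d+1}$ transported by a velocity field $\mathbf w$. Fix $m\geq1$ and put $\Psi(r):=|r|^{m-1}r$. This paper concerns the problem
\begin{equation}\label{eq:P}
\begin{aligned}
\dot u+(-\Delta_{\Gamma(t)})^{1/2}\Psi(u)+u\,\nabla_{\Gamma(t)}\cdot\mathbf w&=0&&\text{on $\Gamma(t)$},\\
u(0)&=u_0&&\text{on $\Gamma_0:=\Gamma(0)$},
\end{aligned}\tag{$\mathbf P$}
\end{equation}
where the dot is the material derivative and $u_0$ is bounded and may change sign.

On stationary Euclidean domains the theory of this equation is due to de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{PQRV1,PQRV2}; for the classical equation see \cite{Vazquez}. Well-posedness of \eqref{eq:P} was proved by Alphonse and Elliott \cite{AE}, and theirs is the only proof we know of. They localise the problem on a semi-infinite cylinder, truncate the cylinder, make $\Psi$ non-degenerate and apply a Galerkin method. The three approximations are removed one after another, each time with an Aubin--Lions argument, and the last limit is identified through subdifferentials. The proof below has one approximation, whose convergence follows from the inequality that gives uniqueness.

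Among later works, \cite{ACDE} treats monotone problems on evolving Banach spaces. Pan, Wang, Zhai and Zhang \cite{PWZZ} solve stochastic Stefan and porous medium equations with non-fractional diffusion on moving hypersurfaces, using time-dependent inner products and Galerkin projections. For operators that do not depend on time, del Teso, Endal and Jakobsen \cite{TEJ} prove uniqueness by Ole\u{\i}nik's method and existence by approximation with bounded operators and compactness. Chang \cite{Chang} handles a general fixed Dirichlet form without compact embeddings, by time discretisation, the Minty--Browder theorem and Minty's trick.

Each of our ingredients has a classical source, and what we contribute is their combination on a moving surface. The time-integrated test function goes back to Ole\u{\i}nik, Kalashnikov and Chzhou \cite{OKC}. Its use with time-dependent coefficients is familiar from the uniqueness proof for linear hyperbolic equations \cite[\S7.2]{Evans}. Our approximation is a continuous-time relative of the scheme of Berger, Brezis and Rogers \cite{BBR}, for which energy error estimates were obtained in \cite{MNV}. Proving that Yosida approximations are Cauchy is standard for monotone operators \cite{Brezis}, and the derivation of $L^1$ estimates from an order-preserving resolvent follows Brezis and Strauss \cite{BS}. No well-posedness theorem from these works, and no lemma from \cite{AE}, is used.

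\subsection{Reformulation of the equation and main result}\label{sec:main}

The hypotheses on the evolution are those of \cite{AE}.

\begin{ass}\label{ass}
Every $\Gamma(t)$ is a smooth compact hypersurface without boundary, the field $\mathbf w\colon[0,T]\times\mathbb{R}^{d+1}\to\mathbb{R}^{d+1}$ is $C^2$, and its flow, given by $\partial_t\Phi_t=\mathbf w(t,\Phi_t)$ and $\Phi_0=\mathrm{Id}$, consists of $C^3$-diffeomorphisms $\Phi_t\colon\Gamma_0\to\Gamma(t)$.
\end{ass}

Throughout, we use $\Phi_t$ to regard functions on $\Gamma(t)$ and on $\Gamma(t)\times(0,\infty)$ as functions on $\Gamma_0$ and on $\C:=\Gamma_0\times(0,\infty)$. The material derivative becomes $\partial_t$. The area element acquires a positive Jacobian $J$, with $J(0)=1$ and $\dot J=J\,\nabla_{\Gamma(t)}\cdot\mathbf w$; both $J$ and $\dot J$ are continuous on $[0,T]\times\Gamma_0$. Set
\[
Q:=(0,T)\times\Gamma_0,\qquad H:=L^2(\Gamma_0),\qquad V:=W^{1/2,2}(\Gamma_0),
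\]
and
\[
(f,g)_t:=\int_{\Gamma(t)}fg=\int_{\Gamma_0}J(t)fg,\qquad
D_t(U,W):=\int_0^\infty\!\!\int_{\Gamma(t)}\big(\nabla_{\Gamma(t)}U\cdot\nabla_{\Gamma(t)}W+\partial_yU\,\partial_yW\big).
\]
Let $\T$ be the trace at $y=0$, and let $X$ be the completion of $H^1(\C)$ under the norm given by $\norm{U}{X}^2:=D_0(U,U)+\norm{\T U}{H}^2$. The \emph{harmonic extension} $\E_tv$ of $v\in V$ is the element of $X$ with trace $v$ such that $D_t(\E_tv,W)=0$ for all $W\in H^1(\C)$ with $\T W=0$; it is constructed in Lemma \ref{lem:extension}. A \emph{test function} is an $\eta\in L^2(0,T;V)\cap H^1(0,T;H)$ with $\eta(T)=0$.

\begin{defn}[Weak solution]\label{defn:weak}
We call $u\in L^\infty(Q)$ a weak solution of \eqref{eq:P} if $\Psi(u)\in L^2(0,T;V)$, the function $t\mapsto\E_t\Psi(u(t))$ lies in $L^2(0,T;X)$, and
\[
-\int_0^T(u,\dot\eta)_t\dd t+\int_0^TD_t(\E_t\Psi(u),E\eta)\dd t=(u_0,\eta(0))_0
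\]
for every test function $\eta$ and every $E\eta\in L^2(0,T;H^1(\C))$ with trace $\eta$.
\end{defn}

\begin{remark}
This is the definition of \cite{AE}, written on $\Gamma_0$. The evolving spaces $L^\infty_{L^\infty}$, $L^2_{W^{1/2,2}}$ and $L^2_{X(\C)}$ used there are defined by pulling back, and correspond to $L^\infty(Q)$, $L^2(0,T;V)$ and $L^2(0,T;X)$. The identity defining the weak material derivative $g$ of $\eta$ pulls back to $\partial_t(J\eta)=Jg+\dot J\eta$, that is, $g=\partial_t\eta$, so the test functions are the same. The further property $u\in L^2_{W^{-1/2,2}}$ stated in \cite{AE} holds for every $u\in L^2(Q)$.
\end{remark}

\begin{theorem}[Well-posedness; Alphonse and Elliott \cite{AE}]\label{thm:main}
Let Assumption \ref{ass} hold. For every $u_0\in L^\infty(\Gamma_0)$, problem \eqref{eq:P} has exactly one weak solution $u$. It has a representative that is weakly continuous from $[0,T]$ to $H$, and this satisfies the following for every $t\in[0,T]$.
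\begin{enumerate}
\item Boundedness: $\norm{u(t)}{L^\infty(\Gamma(t))}\leq e^{\kappa t}\norm{u_0}{L^\infty(\Gamma_0)}$, where $\kappa$ depends only on the evolution.
\item Conservation of mass: $\int_{\Gamma(t)}u(t)=\int_{\Gamma_0}u_0$.
\item $L^1$-contraction: the solutions $u_1,u_2$ with data $u_{01},u_{02}\in L^\infty(\Gamma_0)$ obey
\begin{equation}\label{eq:contraction}
\int_{\Gamma(t)}(u_1(t)-u_2(t))^+\leq\int_{\Gamma_0}(u_{01}-u_{02})^+.
\end{equation}
\end{enumerate}
\end{theorem}

Comparison and continuous dependence in $L^1$ follow at once from \eqref{eq:contraction}. In \cite{AE} the first non-zero eigenvalue of $-\Delta_{\Gamma(t)}$ is also assumed to be bounded below uniformly in $t$; this plays no role here. We note too that uniqueness will be proved directly for any two weak solutions, whether or not they arise from an approximation.

\subsection{Plan of the proof}

Write $A_t:=(-\Delta_{\Gamma(t)})^{1/2}$. We split \eqref{eq:P} into the linear equation $\partial_t(Ju)+JA_tv=0$ and the relation $v=\Psi(u)$. The Dirichlet principle shows that the quadratic form of $A_t$ becomes non-decreasing in $t$ when multiplied by $e^{\kappa t}$, for a suitable $\kappa$. From this we deduce that any two solutions of the linear equation with the same initial value satisfy
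\begin{equation}\label{eq:key}
\int_0^Te^{-\kappa t}(u_1-u_2,v_1-v_2)_t\dd t\leq0.
\end{equation}
Since $\Psi$ is strictly increasing, uniqueness follows. For existence we keep the linear equation and relax the relation to $v+\eps A_tv=\Psi(u)$. With the resolvent $R_t:=(I+\eps A_t)^{-1}$, this is the ordinary differential equation
\begin{equation}\label{eq:Peps}
\partial_t(Ju_\eps)=\frac J\eps\big(v_\eps-\Psi(u_\eps)\big),\qquad v_\eps:=R_t\Psi(u_\eps),\qquad u_\eps(0)=u_0.\tag{$\mathbf P_\eps$}
\end{equation}

\begin{theorem}\label{thm:eps}
Let Assumption \ref{ass} hold, and let $u_0\in L^\infty(\Gamma_0)$ and $0<\eps\leq1$. Then \eqref{eq:Peps} has a solution $u_\eps\in C^1([0,T];H)$ such that
\begin{gather}
\norm{u_\eps(t)}{L^\infty(\Gamma_0)}\leq e^{\kappa t}\norm{u_0}{L^\infty(\Gamma_0)}\quad\text{for all $t\in[0,T]$},\label{eq:bound}\\
\norm{v_\eps}{L^2(0,T;V)}\leq C,\qquad\norm{\Psi(u_\eps)-v_\eps}{L^2(Q)}\leq C\sqrt\eps,\label{eq:energy}
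\end{gather}
with $C$ independent of $\eps$. Any two such solutions with the same $\eps$ obey \eqref{eq:contraction}.
\end{theorem}

Inserting \eqref{eq:energy} into \eqref{eq:key} shows that $(u_\eps)$ is Cauchy in $L^{m+1}(Q)$, and its limit is the solution.

\subsection{Outline}

The properties of the half-Laplacian that we need are proved in \S\ref{sec:laplacian}, and \eqref{eq:key} is proved in \S\ref{sec:linear}. Theorems \ref{thm:eps} and \ref{thm:main} occupy \S\ref{sec:eps} and \S\ref{sec:fpme}, and \S\ref{sec:conclusion} contains some final comments.

\subsection{Notation and standard facts}

For a symmetric bilinear form $b$ we abbreviate $b(v,v)$ to $b(v)$, and $\norm{f}{t}^2:=(f,f)_t$. Constants $C$ may depend on $m$, $T$, $u_0$ and the evolution, but not on $t$ or $\eps$.

For fixed $t$, let $(\varphi_k)$ be an orthonormal basis of $L^2(\Gamma(t))$ with $-\Delta_{\Gamma(t)}\varphi_k=\omega_k^2\varphi_k$ and $\omega_k\geq0$. The bilinear form of $A_t$ is
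\[
a_t(v,\eta):=\sum_k\omega_k\,(v,\varphi_k)_t\,(\eta,\varphi_k)_t.
\]
In particular $a_t(1,\cdot)=0$. Besides basic Hilbert space theory, we use the following textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For each fixed $t$, $V=\{v\in H\mid a_t(v)<\infty\}$, and $(\norm{v}{t}^2+a_t(v))^{1/2}$ is an equivalent norm on $V$ \cite[Chapter 1, \S7]{LM}. No uniformity in $t$ is assumed.
\item\label{F2} If $U\in H^1(\C)$, then $|U|\in H^1(\C)$, $D_t(|U|)=D_t(U)$ and $\T|U|=|\T U|$.
\item\label{F3} (Picard--Lindel\"of) If $F\colon[0,T]\times H\to H$ is continuous, and Lipschitz in its second argument uniformly in $t$, then $\dot\rho=F(t,\rho)$ has a solution in $C^1([0,T];H)$ for each initial value.
\end{enumerate}
By Fubini's theorem, a function in $C^1([0,T];H)$ has a representative that is absolutely continuous in $t$ at almost every point of $\Gamma_0$. We may therefore apply the chain rule in time pointwise.

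\section{The fractional Laplacian on evolving hypersurfaces}\label{sec:laplacian}

The motion enters only through the next lemma, which fixes $\kappa$.

\begin{lem}\label{lem:distortion}
There is $\kappa\geq0$ such that $|\dot J|\leq\kappa J$ and $D_t(U)\leq e^{\kappa|t-s|}D_s(U)$ for all $s,t\in[0,T]$ and $U\in X$.
\end{lem}
\begin{proof}
Let $\Lambda$ bound the operator norm of $\nabla\mathbf w$ on the compact set swept out by the surfaces. A transported tangent vector $\xi(t)=\mathrm d\Phi_t\,\xi(0)$ solves $\dot\xi=(\nabla\mathbf w)\xi$, so $|\xi(t)|\leq\theta|\xi(s)|$ with $\theta:=e^{\Lambda|t-s|}$. Between the times $s$ and $t$, the area element therefore changes by a factor of at most $\theta^d$, and the squared length of a tangential gradient by a factor of at most $\theta^2$. Thus $\kappa:=(d+2)\Lambda$ works on $H^1(\C)$, and by density on $X$.
\end{proof}

\subsection{The harmonic extension problem}

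The following is the usual extension characterisation of the half-Laplacian; see \cite{CS}, and \cite{SV,AE} for the space $X$. We prove it by completing a square.

\begin{lem}[Dirichlet principle]\label{lem:extension}
The trace maps $X$ into $V$. Each $v\in V$ has a unique harmonic extension $\E_tv$, and
\begin{align}
D_t(\E_tv,W)&=a_t(v,\T W)&&\text{for all $W\in X$},\label{eq:dtn}\\
D_t(U)&=a_t(v)+D_t(U-\E_tv)&&\text{for all $U\in X$ with $\T U=v$}.\label{eq:dirichlet}
\end{align}
\end{lem}
\begin{proof}
For $U\in H^1(\C)$, the coefficients $U_k(y):=(U(y),\varphi_k)_t$ lie in $H^1(0,\infty)$, and
\begin{equation}\label{eq:square}
D_t(U)=\sum_k\int_0^\infty\big(|U_k'|^2+\omega_k^2U_k^2\big)=a_t(\T U)+\sum_k\int_0^\infty(U_k'+\omega_kU_k)^2.
\end{equation}
Since $\norm{U(y)}{H}\leq(1+\sqrt y)\norm{U}{X}$, convergence in $X$ implies convergence in $H^1$ on bounded parts of $\C$, so the elements of $X$ are functions. Both terms on the right of \eqref{eq:square} are non-negative quadratic forms dominated by $D_t$. Hence \eqref{eq:square} extends to $X$ by density, and $\T X\subset V$.

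Now put $\E_tv:=\sum_ke^{-\omega_ky}(v,\varphi_k)_t\,\varphi_k$. Each term lies in $X$: if $\omega_k=0$, then $\varphi_k$ is the limit in $X$ of $e^{-\delta y}\varphi_k$ as $\delta\downarrow0$. The last sum in \eqref{eq:square} vanishes on such terms, so the series converges in $X$, and its trace is $v$. Polarising \eqref{eq:square} gives \eqref{eq:dtn}, which shows that $\E_tv$ is harmonic. Expanding $D_t(U-\E_tv)$ gives \eqref{eq:dirichlet}. Finally, the coefficients of any harmonic $U\in X$ satisfy $U_k''=\omega_k^2U_k$ and $U_k'\in L^2(0,\infty)$. This forces $U_k=e^{-\omega_ky}U_k(0)$ and proves uniqueness.
\end{proof}

\begin{lem}\label{lem:form}
Let $v\in V$ and $s,t\in[0,T]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_t(v)\leq e^{\kappa|t-s|}a_s(v)$. In particular, $t\mapsto a_t$ is continuous in the norm of bounded bilinear forms on $V$.
\item The map $t\mapsto\E_t\in\mathcal L(V,X)$ is continuous.
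\item $|v|\in V$ and $a_t(|v|)\leq a_t(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:dirichlet} and Lemma \ref{lem:distortion},
\[
a_t(v)+D_t(\E_sv-\E_tv)=D_t(\E_sv)\leq e^{\kappa|t-s|}D_s(\E_sv)=e^{\kappa|t-s|}a_s(v).
\]
This proves the inequality in (i). With \ref{F1} at $t=0$ it yields $|a_t(v)-a_s(v)|\leq C|t-s|\norm{v}{V}^2$, and polarisation gives the continuity. The same display now shows that $D_t(\E_sv-\E_tv)\leq C|t-s|\norm{v}{V}^2$. As $\E_sv-\E_tv$ has zero trace and $\norm{\E_0v}{X}^2=a_0(v)+\norm{v}{H}^2$, we obtain (ii).

For (iii), take $U^n\in H^1(\C)$ with $U^n\to\E_tv$ in $X$. By \eqref{eq:dirichlet} and \ref{F2},
\[
a_t(|\T U^n|)\leq D_t(|U^n|)=D_t(U^n)\to a_t(v).
\]
Since $|\T U^n|\to|v|$ in $H$, Fatou's lemma for the series defining $a_t$ gives the claim.
\end{proof}

By (ii), $t\mapsto\E_tv(t)$ belongs to $L^2(0,T;X)$ whenever $v\in L^2(0,T;V)$. It is the space-time harmonic extension denoted by $\overline{\mathbb E}v$ in \cite{AE}.

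\subsection{The resolvent}

Fix $\eps>0$. For $f\in H$, the Lax--Milgram lemma and \ref{F1} give a unique $v=R_tf\in V$ with
\begin{equation}\label{eq:resolvent}
(v,\eta)_t+\eps a_t(v,\eta)=(f,\eta)_t\qquad\text{for all $\eta\in V$}.
\end{equation}
It is also the unique minimiser over $V$ of $\norm{v-f}{t}^2+\eps a_t(v)$.

\begin{lem}\label{lem:resolvent}
The map $t\mapsto R_t\in\mathcal L(H,V)$ is continuous. Moreover $R_t1=1$, $\int_{\Gamma(t)}R_tf=\int_{\Gamma(t)}f$, and $R_tf\geq0$ whenever $f\geq0$.
\end{lem}
\begin{proof}
The two sides of \eqref{eq:resolvent} define an invertible operator $V\to V^*$ and an operator $H\to V^*$. Both are norm-continuous in $t$, and inversion is continuous, which proves the first claim. The two identities follow from $a_t(1,\cdot)=0$. Positivity is the Beurling--Deny argument: if $f\geq0$, then by Lemma \ref{lem:form}(iii) replacing $v$ by $|v|$ increases neither term of the functional, so the minimiser satisfies $v=|v|$.
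\end{proof}

\section{The linear problem}\label{sec:linear}

We say that a pair $(u,v)\in L^2(0,T;H)\times L^2(0,T;V)$ solves \eqref{eq:L} if
\begin{equation}\label{eq:L}
-\int_0^T(u,\dot\eta)_t\dd t+\int_0^Ta_t(v,\eta)\dd t=(u_0,\eta(0))_0\qquad\text{for every test function $\eta$}.\tag{$\mathbf L$}
\end{equation}
Every test function has an extension $E\eta$ as in Definition \ref{defn:weak}, for instance $e^{-y}\E_0\eta$. Hence, by \eqref{eq:dtn} and Lemma \ref{lem:form}(ii),
\begin{equation}\label{eq:equivalence}
\text{$u$ is a weak solution of \eqref{eq:P}}\iff\text{$u\in L^\infty(Q)$ and $(u,\Psi(u))$ solves \eqref{eq:L}}.
\end{equation}

\begin{lem}[Weighted Ole\u{\i}nik inequality]\label{lem:key}
If $(u_1,v_1)$ and $(u_2,v_2)$ solve \eqref{eq:L} with the same $u_0$, then \eqref{eq:key} holds.
\end{lem}
\begin{proof}
Put $b_t:=e^{\kappa t}a_t$ and
\[
\eta(t):=\int_t^Te^{-\kappa s}(v_1(s)-v_2(s))\dd s.
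\]
Then $\eta\in H^1(0,T;V)$ is a test function, and subtracting the two equations gives
\[
\int_0^Te^{-\kappa t}(u_1-u_2,v_1-v_2)_t\dd t=\int_0^Tb_t(\dot\eta,\eta)\dd t.
\]
For $t>T$ set $\eta(t):=0$ and $b_t:=b_T$, and let $f(t):=b_t(\eta(t))$. The quadratic forms $b_t$ are non-negative, and by Lemma \ref{lem:form}(i) they are non-decreasing in $t$. So for $h>0$,
\[
2b_t\big(\eta(t+h)-\eta(t),\eta(t)\big)\leq b_t(\eta(t+h))-b_t(\eta(t))\leq f(t+h)-f(t).
\]
The integral of the right-hand side over $(0,T)$ is $-\int_0^hf\leq0$. Divide by $h$ and let $h\downarrow0$. The difference quotients of $\eta$ converge to $\dot\eta$ in $L^2(0,T;V)$, and so $\int_0^Tb_t(\dot\eta,\eta)\dd t\leq0$.
\end{proof}

\section{The regularised problem: proof of Theorem \ref{thm:eps}}\label{sec:eps}

Let $M:=\norm{u_0}{L^\infty(\Gamma_0)}$ and choose any $K\geq Me^{\kappa T}$. The function $\psi(r):=\Psi(\max(-K,\min(r,K)))$ is non-decreasing and Lipschitz, and equals $\Psi$ on $[-K,K]$. For $u\in C^1([0,T];H)$ define
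\[
\mathcal Pu:=\partial_t(Ju)+\frac J\eps(I-R_t)\psi(u).
\]

\subsection{Contraction principle and existence of solutions}

\begin{lem}\label{lem:comparison}
If $u_1,u_2\in C^1([0,T];H)$ and $\mathcal Pu_1\leq\mathcal Pu_2$, then $t\mapsto\int_{\Gamma(t)}(u_1-u_2)^+$ is non-increasing.
\end{lem}
\begin{proof}
Let $z:=\psi(u_1)-\psi(u_2)$ and let $\chi$ be the indicator function of $\{u_1>u_2\}$. Then $\chi z=z^+$ because $\psi$ is non-decreasing, and $\chi R_tz\leq R_t(z^+)$ because $R_t$ preserves order. The function in question is absolutely continuous, and for almost every $t$,
\[
\frac{\mathrm d}{\mathrm dt}\int_{\Gamma(t)}(u_1-u_2)^+=\int_{\Gamma_0}\chi\,\partial_t\big(J(u_1-u_2)\big)\leq\frac1\eps\int_{\Gamma(t)}\chi\,(R_tz-z)\leq\frac1\eps\int_{\Gamma(t)}\big(R_t(z^+)-z^+\big)=0.\qedhere
\]
\end{proof}

By Lemma \ref{lem:resolvent}, \ref{F3} applies to the equation $\mathcal Pu=0$ in the unknown $\rho=Ju$. It gives $u_\eps\in C^1([0,T];H)$ with $\mathcal Pu_\eps=0$ and $u_\eps(0)=u_0$. Since $R_t1=1$, the spatially constant function $\beta(t):=Me^{\kappa t}$ satisfies
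\[
\mathcal P(\pm\beta)=\pm(\dot J+\kappa J)\beta,\qquad\text{where }\dot J+\kappa J\geq0.
\]
Lemma \ref{lem:comparison} now gives $-\beta\leq u_\eps\leq\beta$, which is \eqref{eq:bound}. Thus $\psi(u_\eps)=\Psi(u_\eps)$, and $u_\eps$ solves \eqref{eq:Peps}. Any two bounded solutions of \eqref{eq:Peps}, whatever their initial values, satisfy $\mathcal Pu=0$ once $K$ is large enough. The lemma therefore gives \eqref{eq:contraction} for them as well.

\subsection{Uniform estimates (in \texorpdfstring{$\eps$}{epsilon})}

Write $r_\eps:=\Psi(u_\eps)-v_\eps$. By \eqref{eq:Peps} and \eqref{eq:resolvent},
\begin{equation}\label{eq:pointwise}
-\int_{\Gamma_0}\partial_t(Ju_\eps)\,\eta=\frac1\eps(r_\eps,\eta)_t=a_t(v_\eps,\eta)\qquad\text{for all $\eta\in V$}.
\end{equation}
Multiply \eqref{eq:Peps} by $\Psi(u_\eps)=r_\eps+v_\eps$, integrate over $\Gamma_0$ and use \eqref{eq:pointwise} with $\eta=v_\eps$. This gives
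\[
\frac1{m+1}\frac{\mathrm d}{\mathrm dt}\int_{\Gamma_0}J|u_\eps|^{m+1}+\frac1\eps\norm{r_\eps}{t}^2+a_t(v_\eps)=-\frac m{m+1}\int_{\Gamma_0}\dot J\,|u_\eps|^{m+1}.
\]
The right-hand side is bounded by \eqref{eq:bound}. Integrating in time and using Lemma \ref{lem:form}(i), we find $\norm{r_\eps}{L^2(Q)}^2\leq C\eps$ and $\int_0^Ta_0(v_\eps)\dd t\leq C$. Since $v_\eps=\Psi(u_\eps)-r_\eps$ is also bounded in $L^2(Q)$, \eqref{eq:energy} follows from \ref{F1}. This proves Theorem \ref{thm:eps}.\qed

\section{The fractional porous medium equation: proof of Theorem \ref{thm:main}}\label{sec:fpme}

\subsection{Uniqueness and existence}

For real $p,q$ we have the elementary inequality $(p-q)(\Psi(p)-\Psi(q))\geq2^{1-m}|p-q|^{m+1}$. Let $(u_1,v_1)$ and $(u_2,v_2)$ solve \eqref{eq:L} with the same $u_0$, with $u_1,u_2\in L^\infty(Q)$, and put $r_i:=\Psi(u_i)-v_i$. By Lemma \ref{lem:key},
\begin{equation}\label{eq:stability}
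\begin{aligned}
\norm{u_1-u_2}{L^{m+1}(Q)}^{m+1}&\leq C\int_0^Te^{-\kappa t}\big(u_1-u_2,\Psi(u_1)-\Psi(u_2)\big)_t\dd t\\
&\leq C\int_0^Te^{-\kappa t}(u_1-u_2,r_1-r_2)_t\dd t.
\end{aligned}
\end{equation}
For two weak solutions, \eqref{eq:equivalence} lets us take $r_1=r_2=0$. This proves uniqueness.

Integrating \eqref{eq:pointwise} by parts in time against a test function shows that $(u_\eps,v_\eps)$ solves \eqref{eq:L}. Hence \eqref{eq:stability}, \eqref{eq:bound} and \eqref{eq:energy} give
\begin{equation}\label{eq:cauchy}
\norm{u_\eps-u_\delta}{L^{m+1}(Q)}^{m+1}\leq C(\sqrt\eps+\sqrt\delta)\qquad\text{for $\eps,\delta\in(0,1]$}.
\end{equation}
So as $\eps\to0$, the uniformly bounded functions $u_\eps$ converge in $L^{m+1}(Q)$, and thus in $L^2(Q)$, to some $u\in L^\infty(Q)$. As $\Psi$ is locally Lipschitz, $v_\eps=\Psi(u_\eps)-r_\eps\to\Psi(u)$ in $L^2(Q)$. The first bound in \eqref{eq:energy} then shows that $\Psi(u)\in L^2(0,T;V)$ and
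\begin{equation}\label{eq:weak}
v_\eps\rightharpoonup\Psi(u)\qquad\text{in $L^2(0,T;V)$}.
\end{equation}
The linear equation \eqref{eq:L} passes to the limit, and $u$ is a weak solution by \eqref{eq:equivalence}.

\subsection{Boundedness, conservation of mass and contraction principle}

By \eqref{eq:pointwise} and \eqref{eq:weak}, for every $t\in[0,T]$ and $\eta\in V$,
\begin{equation}\label{eq:everyt}
(u_\eps(t),\eta)_t=(u_0,\eta)_0-\int_0^ta_s(v_\eps(s),\eta)\dd s\;\longrightarrow\;(u_0,\eta)_0-\int_0^ta_s(\Psi(u(s)),\eta)\dd s.
\end{equation}
Since $V$ is dense in $H$ and $u_\eps(t)$ is bounded, $u_\eps(t)$ converges weakly in $H$ for every $t$. The limit equals $u(t)$ for almost every $t$, because $u_\eps\to u$ in $L^2(0,T;H)$, and we take it as our representative of $u$. The right-hand side of \eqref{eq:everyt} then equals $(u(t),\eta)_t$. It is continuous in $t$, so the bounded function $Ju$, and with it $u$, is weakly continuous in $H$.

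The choice $\eta=1$ gives conservation of mass. The bound \eqref{eq:bound} defines a closed convex subset of $H$, so it is inherited by the weak limit $u(t)$. Finally, $w\mapsto\int_{\Gamma(t)}w^+$ is convex and continuous on $H$, hence weakly lower semicontinuous. Thus \eqref{eq:contraction} passes from the solutions of \eqref{eq:Peps} to their limits, for every $t$. This proves Theorem \ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conclusion}

The construction comes with a rate: letting $\delta\to0$ in \eqref{eq:cauchy} gives $\norm{u_\eps-u}{L^{m+1}(Q)}^{m+1}\leq C\sqrt\eps$. Once the problem is written in the form \eqref{eq:equivalence}, the only properties of the non-negative symmetric forms $a_t$ that we use are \ref{F1}, $a_t(1,\cdot)=0$, and parts (i) and (iii) of Lemma \ref{lem:form}. These also hold for $V=H^1(\Gamma_0)$ and $a_t(v)=\int_{\Gamma(t)}|\nabla_{\Gamma(t)}v|^2$, so the same proof covers the non-fractional equation on an evolving surface. Lemma \ref{lem:key} does not involve $\Psi$, and so it gives uniqueness of weak solutions in the fast diffusion range $0<m<1$ too. Our existence argument does use $m\geq1$, in the Lipschitz continuity of $\psi$ and in \eqref{eq:stability}.

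\end{document}
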